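# A short proof of the recurrence and transience theorem for weight-dependent random connection models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the whole main theorem of Gracar, Heydenreich, Mönch and Mörters on random walks on weight-dependent random connection models. Its hardest part is transience throughout the supercritical phase when the decay exponent is less than 2. We deduce this from one inequality: the size of a vertex set, penalised by its spread in the resistance metric, is almost superadditive when random edges are added. Transience in the robust regime follows from a single chain of hubs, and recurrence from an explicit test function.

## 1. Introduction

### The theorem

The vertices of the graph $G=G^\beta$ form a unit-intensity Poisson process on $\mathbb R^d\times(0,1)$, where $d\ge1$. A vertex $(x,s)$ has position $x$ and mark $s$, and we usually name it by its position. Given the vertices, each pair $(x,s),(y,t)$ is joined independently with probability
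$$\varphi=\rho\big(\beta^{-1}g(s,t)\,|x-y|^d\big).$$
Here $\beta>0$, and the profile $\rho:[0,\infty)\to[0,1]$ is non-increasing, with $r^\delta\rho(r)\to1$ as $r\to\infty$ for some $\delta>1$. In particular $\rho>0$. The kernel $g$ depends on a parameter $\gamma\in[0,1)$ and is one of
$$g^{\rm pa}=(s\wedge t)^\gamma(s\vee t)^{1-\gamma},\qquad g^{\min}=(s\wedge t)^\gamma,\qquad g^{\rm sum}=(s^{-\gamma/d}+t^{-\gamma/d})^{-d},$$
$$g^{\rm prod}=(st)^\gamma,\qquad g^{\max}=(s\vee t)^{1+\gamma}.$$

All five kernels satisfy $g\le1$ and $\iint g^{-1}\,ds\,dt<\infty$. The second property makes the mean degree finite, so $G$ is locally finite. Let $\beta_c$ be the infimum of those $\beta$ for which $G^\beta$ almost surely has an infinite cluster.

**Theorem 1.** *Let $\beta>\beta_c$. Almost surely, the infinite cluster of $G^\beta$ is*

- **(i)** *transient if $1<\delta<2$, for all five kernels;*
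- **(ii)** *transient if $\gamma>\delta/(\delta+1)$ for the pa, min and sum kernels, if $\gamma>1/2$ for the product kernel, and if $\gamma>0$ for the max kernel;*
- **(iii)** *recurrent if $d=2$, $\delta>2$ and $\gamma<1/2$, for the pa, min, sum and product kernels.*

This contains every assertion of [6, Theorem 1.1]. For the pa kernel, [6] proves (iii) only when $\gamma<1/3$. The extension to $\gamma<1/2$ is due to Bäumler [1].

### Previous proofs

**Transience.** The proof of (i) in [6] first constructs large local clusters by multiscale renormalisation. It then coarse-grains to a site-bond long-range percolation model and applies a transience result of Berger [3], itself proved by renormalisation. Finally it transfers transience back to $G$. The proof of (ii) in [6] builds one of Berger's renormalised graph sequences from nested good boxes, following Heydenreich, Hulshof and Jorritsma [8].

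Mönch [12] refined Berger's renormalisation and proved transience whenever there is an infinite cluster and an effective decay exponent is less than 2. This includes $\gamma>1-1/\delta$ for the pa, min and sum kernels. Moreno Alonso and Komjáthy [13] prove transience for homogeneous long-range percolation on transitive graphs of polynomial growth. Their proof rests on a renormalisation that produces local giant clusters.

**Recurrence.** The proof in [6] discretises, projects long edges onto $\mathbb Z^2$, and applies Berger's theorem on conductances with Cauchy tails. The pa kernel needs a further correlation estimate.

The simplest earlier proof I know is Bäumler's [1]. He replaces conductances by their expectations and uses the recurrence of the walk on $\mathbb Z^2$ with step probabilities of order $|x|^{-4}$. Bäumler, Lüchtrath and Mönch [2] extend recurrence for the min kernel to $\gamma<1-1/\delta$, using a linear lower bound on chemical distances.

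### What is new

The contribution is the proof. I do not reprove the additional parameter ranges of [1, 2, 12].

- **Part (i)** has a new proof, based on the merging inequality of Lemma 2. One expectation is followed along dyadic boxes, and its losses are bounded by a geometric series. There are no good or bad boxes, no localisation of clusters, no coarse-graining and no correlation inequalities. Nothing from [3] is used.
- **Part (ii)** needs only one vertex per scale in place of a hierarchy of boxes. One argument serves all five kernels.
- **Part (iii)** follows Bäumler's idea of averaging, but applies it directly to an explicit test function. No recurrence theorem for another walk is needed, and one integral covers all four kernels.

Some ideas are borrowed. Sprinkling through a site–bond comparison, and joining hubs through common neighbours, both appear in [6]. The fact that sets much larger than $p^{-1/2}$ merge when edges are added with probability $p$ underlies [3, 9, 14]. Following one expectation through dyadic blocks with summable losses is in the spirit of Dyson's argument for the hierarchical ferromagnet [5].

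### Standard facts used

Besides thinning, marking and the Mecke formula for Poisson processes [10], we use three general results. For a function $f$ on the vertices of a graph $F$, write
$$\mathcal E_F(f)=\sum_{\{x,y\}\in E(F)}(f(x)-f(y))^2 .$$

- **Dirichlet principle** [11, Chapter 2]. A connected, locally finite graph $F$ with a vertex $o$ is recurrent if and only if $\inf\mathcal E_F(f)=0$, where the infimum is over finitely supported $f$ with $f(o)=1$.
- **Hammersley's inequality** [7], [11, Chapter 7]. On any infinite, connected, locally finite graph, the Bernoulli percolation thresholds satisfy $p_c^{\rm bond}\le p_c^{\rm site}$.
- **Ergodicity and uniqueness** [4]. A marked Poisson random connection model with a translation-invariant, strictly positive connection function and finite mean degree is ergodic. Almost surely it has at most one infinite cluster.

Uniqueness is implicit in the statement of Theorem 1, and it is also an input in [6] and [12]. The letters $c,C$ denote positive constants that depend only on the model and may change from line to line.

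## 2. The resistance norm

Let $F$ be connected and locally finite, and let $e_x$ be the unit mass at a vertex $x$. For a finitely supported function $\sigma$ on the vertices with $\sum_x\sigma(x)=0$, put
$$\|\sigma\|_F=\sup\Big\{\sum_x\sigma(x)f(x):\ \mathcal E_F(f)\le1\Big\}.$$
This is finite because $F$ is connected. It is the dual norm of the Hilbert space of finite-energy functions modulo constants, so it comes from an inner product. The quantity $\|e_x-e_y\|_F^2$ is the free effective resistance between $x$ and $y$. We need three properties.

**(N1)** If $F$ is a subgraph of $F'$, then $\|\sigma\|_{F'}\le\|\sigma\|_F$. This holds because $\mathcal E_F\le\mathcal E_{F'}$.

**(N2)** If $u_1v_1,\dots,u_mv_m$ are distinct edges of $F$, then $\big\|\sum_i(e_{u_i}-e_{v_i})\big\|_F\le\sqrt m$. This is the Cauchy–Schwarz inequality.

**(N3)** If $\|e_o-e_y\|_F\le M$ for some vertex $o$ and infinitely many vertices $y$, then $F$ is transient.

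To prove (N3), let $f$ be finitely supported with $f(o)=1$, and choose such a $y$ outside its support. Then $1=f(o)-f(y)\le M\,\mathcal E_F(f)^{1/2}$, and the Dirichlet principle applies.

Both transience proofs use the following boxes. Let $Q_0=[0,1)^d$, and obtain $Q_k$ from $Q_{k-1}$ by doubling a shortest side. Then $Q_k$ has volume $2^k$ and is the disjoint union of two translates of $Q_{k-1}$. Moreover,
$$|x-y|^d\le C_d\,2^k\quad\text{for }x,y\in Q_k,\qquad\text{where } C_d=(2\sqrt d)^d .$$

## 3. Transience for $\delta<2$

### The merging inequality

Fix $T\ge1$ and a connected, locally finite graph $F$. Given a finite vertex set $A$ and a finitely supported probability vector $\mu$ on the vertices, define the *score* of $(A,\mu)$ to be
$$\sum_{x\in A}\Big(1-\frac{\|e_x-\mu\|_F^2}{T}\Big).$$
For a finite vertex set $X$, let $\Phi_F(X)$ be the largest score of a pair $(A,\mu)$ with $A\subseteq X$. Roughly, $\Phi_F(X)$ is the largest number of points of $X$ that fit in a ball of radius $\sqrt T$.

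Let $\mu_A$ be the uniform distribution on a non-empty set $A$. As in any inner product space,
$$\sum_{x\in A}\|e_x-\mu\|^2=\sum_{x\in A}\|e_x-\mu_A\|^2+|A|\,\|\mu_A-\mu\|^2. \tag{1}$$
So the best centre for $A$ is $\mu_A$, and the largest score is attained. By (N1), adding edges cannot decrease $\Phi_F(X)$. Also $0\le\Phi_F(X)\le|X|$, and $\Phi_F(X)\uparrow|X|$ as $T\uparrow\infty$.

If $X$ is non-empty, so is every optimal set $A$, since a singleton scores 1. An optimal sum has no negative term, since such a term could be deleted. Hence an optimal $A$ satisfies
$$\Phi_F(X)\le|A|\qquad\text{and}\qquad\|e_x-\mu_A\|_F\le\sqrt T\quad\text{for all }x\in A. \tag{2}$$

**Lemma 2 (merging).** *Let $X,Y$ be disjoint finite vertex sets of $F$. Let $F'\supseteq F$ be a random locally finite graph on the same vertices, in which the pairs in $X\times Y$ are edges independently, each with probability at least $p>0$. Then*
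$$\mathbb E\,\Phi_{F'}(X\cup Y)\ \ge\ \Phi_F(X)+\Phi_F(Y)-\frac4{\sqrt p}.$$

The error term depends neither on $T$, nor on the graph, nor on the sets.

*Proof.* We may assume that $X$ and $Y$ are non-empty. Let $A\subseteq X$ and $B\subseteq Y$ be optimal in $F$, and by symmetry assume $|A|\ge|B|$. Put
$$\sigma=\mu_A-\mu_B,\qquad w=\min\big\{1,\ \|\sigma\|_{F'}/\sqrt T\big\}.$$

We compare two candidates in $F'$.

- By (1) applied to $B$, and by (N1), the pair $(A\cup B,\mu_A)$ scores at least $\Phi_F(X)+\Phi_F(Y)-|B|\,\|\sigma\|_{F'}^2/T$.
- The pair $(A,\mu_A)$ scores at least $\Phi_F(X)\ge\Phi_F(X)+\Phi_F(Y)-|B|$.

Taking the better one and using $w^2\le w$, we get
$$\Phi_{F'}(X\cup Y)\ge\Phi_F(X)+\Phi_F(Y)-|B|\,w. \tag{3}$$

It remains to bound $\mathbb Ew$. By thinning, choose a set $S\subseteq A\times B$ of edges of $F'$ that contains each pair independently with probability exactly $p$. Let
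$$m=|S|,\qquad\lambda=\mathbb Em=p|A||B|\ge p|B|^2.$$
The vectors $\tau_{uv}=(e_u-\mu_A)-(e_v-\mu_B)$, for $(u,v)\in A\times B$, sum to zero. By (2) they satisfy $\|\tau_{uv}\|_F\le2\sqrt T$. Therefore
$$Z:=\sum_{(u,v)\in S}\tau_{uv}=\sum_{(u,v)\in A\times B}\big(\mathbf 1_{\{(u,v)\in S\}}-p\big)\tau_{uv}$$
is a sum of independent centred vectors, and
$$\mathbb E\|Z\|_F^2=p(1-p)\sum_{A\times B}\|\tau_{uv}\|_F^2\le4T\lambda.$$

Now $m\sigma=\sum_{(u,v)\in S}(e_u-e_v)-Z$. So (N2) and (N1) give $m\|\sigma\|_{F'}\le\sqrt m+\|Z\|_F$. Since $w\le1\le T$,
$$\lambda w\le|\lambda-m|+mw\le|\lambda-m|+\sqrt m+\|Z\|_F/\sqrt T .$$
By Cauchy–Schwarz, the three terms on the right have expectations at most $\sqrt\lambda$, $\sqrt\lambda$ and $2\sqrt\lambda$. Hence $|B|\,\mathbb Ew\le4|B|/\sqrt\lambda\le4/\sqrt p$, and (3) completes the proof. ∎

### Proof of Theorem 1(i)

**Step 1: hold some edges in reserve.** Keep each vertex of $G$ independently with probability $r$, and multiply all positions by $r^{1/d}$. The result has the law of $G^{r\beta}$. So the infinite cluster $G_\infty$ of $G$ almost surely has $p_c^{\rm site}\le\beta_c/\beta<1$.

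Fix $q\in(\beta_c/\beta,1)$, and form $H$ by keeping each *edge* of $G$ independently with probability $q$. By Hammersley's inequality, $H$ almost surely has an infinite cluster $\mathcal K$. This cluster is unique, because $H$ is the random connection model with connection function $q\varphi$. By stationarity,
$$\theta:=\mathbb E|\mathcal K\cap Q_0|\in(0,1].$$

Condition on $H$, including its positions and marks. The pairs of vertices are then edges of $G$ independently. The probability is 1 for edges of $H$, and $(1-q)\varphi/(1-q\varphi)\ge(1-q)\varphi$ for all other pairs. Since $g\le1$, for two vertices in $Q_k$ it is at least
$$p_k:=(1-q)\,\rho(C_d2^k/\beta).$$
This is of order $2^{-\delta k}$. As $\delta<2$, the numbers $\varepsilon_k:=4\cdot2^{-k}p_k^{-1/2}$ are summable.

**Step 2: telescope.** For a box $Q$, let $F_Q$ be the whole cluster $\mathcal K$, with its $H$-edges, together with all $G$-edges between vertices of $\mathcal K\cap Q$. This graph is connected. Put
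$$\Phi(Q)=\Phi_{F_Q}(\mathcal K\cap Q),\qquad a_k=2^{-k}\,\mathbb E\,\Phi(Q_k).$$

Split $Q_k$ into two translates $Q',Q''$ of $Q_{k-1}$. Condition on $H$, on the $G$-edges inside $Q'$, and on those inside $Q''$. Apply Lemma 2 with
$$F=F_{Q'}\cup F_{Q''},\quad F'=F_{Q_k},\quad X=\mathcal K\cap Q',\quad Y=\mathcal K\cap Q'',\quad p=p_k.$$
We have $\Phi_F(X)\ge\Phi(Q')$ and $\Phi_F(Y)\ge\Phi(Q'')$. Taking expectations and using stationarity gives
$$a_k\ge a_{k-1}-\varepsilon_k. \tag{4}$$

Choose $k_0$ with $\sum_{k>k_0}\varepsilon_k\le\theta/4$. This choice does not depend on $T$. By monotone convergence, $a_{k_0}\uparrow\theta$ as $T\uparrow\infty$, so we can now fix $T$ with $a_{k_0}\ge\theta/2$. Then (4) gives
$$a_k\ge\theta/4\qquad\text{for all }k\ge k_0. \tag{5}$$

**Step 3: find an infinite ball.** For $x\in G_\infty$, let $N(x)$ be the number of vertices $y\in G_\infty$ with $\|e_x-e_y\|_{G_\infty}\le2\sqrt T$. Let $A$ be optimal for $\Phi(Q_k)$. Since $F_{Q_k}\subseteq G_\infty$, (2) and (N1) show that $N(x)\ge|A|$ for every $x\in A$. So, for every $n$,
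$$\Phi(Q_k)\le|A|\le n+\#\{x\in\mathcal K\cap Q_k:N(x)>n\}.$$
Take expectations, divide by $2^k$ and let $k\to\infty$. By (5) and stationarity,
$$\mathbb E\,\#\{x\in\mathcal K\cap Q_0:N(x)>n\}\ge\theta/4 .$$
Now let $n\to\infty$. By dominated convergence, with positive probability some vertex has $N(x)=\infty$. On that event $G_\infty$ is transient by (N3). By ergodicity, it is transient almost surely. ∎

**Remark.** Apart from ensuring a finite mean degree, the tail of $\rho$ entered only through the condition $\sum_k2^{-k}\rho(2^k)^{-1/2}<\infty$. The same proof therefore gives transience for all $\beta>\beta_c$ when $\rho(r)$ is of order $r^{-2}(\log r)^{b}$ with $b>2$.

## 4. Transience in the robust regime

Suppose two vertices $x\ne y$ have $n\ge1$ common neighbours. Applying (N2) in their cluster to the $2n$ edges joining them to these neighbours gives
$$\|e_x-e_y\|\le\sqrt{2/n}. \tag{6}$$
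We shall find distinct vertices $x_k$ such that $x_k$ and $x_{k+1}$ have exponentially many common neighbours. The argument works for every $\beta>0$.

### Proof of Theorem 1(ii)

Choose an exponent $\alpha\in(0,1)$ as follows.

- **Case A (pa, min, sum).** Here $g\le(s\wedge t)^\gamma$ and $\gamma(\delta+1)>\delta$. Choose $\alpha$ with $\alpha\gamma(\delta+1)>\delta$.
- **Case B (product, max).** Here $g\le(s\vee t)^\kappa$ with $\kappa>1$, namely $\kappa=2\gamma$ or $\kappa=1+\gamma$. Put $\alpha=1/\kappa$.

Colour the vertices red or blue by independent fair coins. Write $v=2^k$ and $D_k=Q_{k+1}\setminus Q_k$. The sets $D_k$ are disjoint, and $D_k$ has volume $v$.

The probability that $D_k$ contains no red vertex with mark at most $v^{-\alpha}$ is $\exp(-v^{1-\alpha}/2)$. By Borel–Cantelli, almost surely $D_k$ contains such a vertex for all large $k$. Let $x_k$ be the one with the smallest mark.

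Given the red vertices, the number $n_k$ of blue common neighbours of $x_k$ and $x_{k+1}$ is Poisson with mean
$$\Lambda_k=\frac12\int_{\mathbb R^d\times(0,1)}\varphi(x_k,z)\,\varphi(x_{k+1},z)\,dz .$$
Both $x_k$ and $x_{k+1}$ lie in $Q_{k+2}$ and have marks at most $v^{-\alpha}$.

In Case A, restrict the integral to $|z-x_k|^d\le v^{\alpha\gamma}$, allowing any mark. On this set $\varphi(x_k,z)\ge\rho(1/\beta)>0$. Also $|z-x_{k+1}|^d\le Cv$, so
$$\varphi(x_{k+1},z)\ge\rho(Cv^{1-\alpha\gamma})\ge c\,v^{-\delta(1-\alpha\gamma)}.$$
Hence $\Lambda_k\ge c\,v^{\alpha\gamma(\delta+1)-\delta}$.

In Case B, restrict the integral to $z\in D_k\times(0,v^{-\alpha})$. Both kernel values are then at most $v^{-\alpha\kappa}=1/v$, so both connection probabilities are at least $\rho(C)>0$. Hence $\Lambda_k\ge c\,v^{1-\alpha}$.

In either case $\Lambda_k\ge c\,2^{\eta k}$ for some $\eta>0$. By Chebyshev's inequality, the conditional probability that $n_k<\Lambda_k/2$ is at most $4/\Lambda_k$. By Borel–Cantelli, almost surely there is a $k_1$ such that $n_k\ge c\,2^{\eta k}$ for all $k\ge k_1$.

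The vertices $x_k$, $k\ge k_1$, thus lie in one infinite cluster. By (6) and the triangle inequality,
$$\sup_{k\ge k_1}\|e_{x_{k_1}}-e_{x_k}\|\le\sum_{k\ge k_1}\sqrt{2/n_k}<\infty .$$
The cluster is transient by (N3). ∎

## 5. Recurrence in the plane

### Proof of Theorem 1(iii)

**Step 1: average over the marks.** Let
$$J(z)=\int_0^1\!\!\int_0^1\rho\big(\beta^{-1}g(s,t)|z|^2\big)\,ds\,dt .$$
Since $d=2$ and $\gamma<1/2$, each of the four kernels satisfies $g\ge g^{\rm pa}/4$. On the region $s<t$, substitute $s=tu$, so that $g^{\rm pa}=tu^\gamma$. By symmetry,
$$J(z)\le2\int_0^1\!\!\int_0^\infty\rho\Big(\frac{tu^\gamma|z|^2}{4\beta}\Big)\,t\,dt\,du=\frac{32\beta^2}{|z|^4}\int_0^1u^{-2\gamma}\,du\int_0^\infty r\rho(r)\,dr .$$
The last two integrals are finite because $\gamma<1/2$ and $\delta>2$. Thus $J(z)\le C\min\{1,|z|^{-4}\}$.

It follows that, for $\ell\ge e$,
$$\int_{\mathbb R^2}\log^2\Big(1+\frac{|z|}\ell\Big)J(z)\,dz\le C\,\frac{\log\ell}{\ell^2}. \tag{7}$$
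Indeed, the region $|z|\le\ell$ contributes at most $\ell^{-2}\int_{|z|\le\ell}|z|^2J(z)\,dz\le C\ell^{-2}\log\ell$. The region $|z|>\ell$ contributes at most $C\ell^{-2}$, by the substitution $z=\ell z'$.

**Step 2: a test function.** Put
$$\ell_x=e+|x|,\qquad h(x)=\log\log\ell_x,\qquad f_n(x)=\max\{0,\,1-h(x)/n\}.$$
Each $f_n$ has bounded support, and $f_n\to1$ pointwise.

Suppose $|x|\le|y|$. Then $\log\ell_y\le\log\ell_x+\log(1+|y-x|/\ell_x)$. Using $\log(1+r)\le r$, we obtain
$$0\le f_n(x)-f_n(y)\le\mathbf 1_{\{h(x)<n\}}\frac{h(y)-h(x)}n\le\mathbf 1_{\{h(x)<n\}}\frac{\log(1+|y-x|/\ell_x)}{n\log\ell_x}.$$
The Mecke formula and (7) now give
$$\mathbb E\,\mathcal E_G(f_n)=\iint_{|x|\le|y|}\big(f_n(x)-f_n(y)\big)^2J(y-x)\,dy\,dx\le\frac C{n^2}\int_{\{h(x)<n\}}\frac{dx}{\ell_x^2\log\ell_x}.$$
In polar coordinates, the last integral is at most
$$2\pi\int_e^{\exp(e^n)}\frac{d\ell}{\ell\log\ell}=2\pi n.$$
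So $\mathbb E\,\mathcal E_G(f_n)\le C/n$. By Fatou's lemma, $\liminf_n\mathcal E_G(f_n)=0$ almost surely.

On this event, fix any vertex $o$ and restrict $f_n/f_n(o)$, for large $n$, to the cluster of $o$. These functions are finitely supported and equal 1 at $o$. Since $f_n(o)\to1$, their energies have infimum zero. By the Dirichlet principle, every cluster of $G$ is recurrent. ∎
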